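\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\rd}{\partial}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\bst}{\boldsymbol{t}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calP}{\mathcal{P}}

\begin{document}

\title{Generalized string equations for double Hurwitz\\
numbers from the Cauchy identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Takasaki found a pair of generalized string equations for the Lax and
Orlov-Schulman operators attached to double Hurwitz numbers. We derive
these equations directly from the Schur function expansion of the tau
function. Two vertex operators, one for each set of times, take the same
value on the Cauchy kernel. Applying a diagonal operator to this equality
shows that the two dressing operators, with their exponential factors
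included, differ by a function of the lattice coordinate. The string
equations follow by conjugation. The proof uses neither free fermions nor
the equations of the Toda hierarchy, and the latter are recovered as a
corollary.
\end{abstract}

\section{Introduction}

Double Hurwitz numbers enumerate coverings of the Riemann sphere with
arbitrary ramification over two points and simple ramification elsewhere.
Okounkov \cite{Okounkov00} expanded their generating function in Schur
functions and identified it with a tau function of the Toda hierarchy
\cite{UT84}. The main theorem of Takasaki's paper
\cite[Theorem 2]{Takasaki12} states that the Lax operators $L,\bar{L}$ and
the Orlov-Schulman operators $M,\bar{M}$ of this tau function obey the
{\it generalized string equations}
\[
  L = Qe^{-\beta/2}\bar{L}e^{\beta\bar{M}},\quad
  \bar{L}^{-1} = Qe^{\beta/2}L^{-1}e^{\beta M}
\]
and their analogues for $L^k$ and $\bar{L}^{-k}$. Our aim is to give a short
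proof of this theorem that starts from the definitions of these operators.

Three routes to the theorem are available in the literature. The original
one \cite{Takasaki12} writes the tau function as a fermionic expectation
value, finds intertwining relations among fermion bilinears, and transfers
them to the Lax formalism by a general lemma quoted from
\cite{NTT95,Takasaki96}. The second starts from the factorization problem
\cite{Takasaki84}
\begin{equation}
  \exp\left(\sum_{k=1}^\infty t_k\Lambda^k\right)U
  \exp\left(-\sum_{k=1}^\infty\bar{t}_k\Lambda^{-k}\right)
  = W^{-1}\bar{W}
\label{factorization}
\end{equation}
for the dressing operators $W,\bar{W}$. It is well known that string
equations can be read off from (\ref{factorization}); see
\cite{MMA08,Takasaki18a}, and \cite[Appendix 4]{OS00} for hypergeometric tau
functions. The work then lies in matching (\ref{factorization}) with the
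given tau function, which is done through semi-infinite determinants and the
fermionic formula \cite{Takasaki84,Takebe91}. The third and shortest route
was used by Takasaki \cite{Takasaki18b} for a logarithmic version of the
equations. One checks them at an initial time and propagates them by the Lax
equations. This rests on Okounkov's theorem, on the passage from the
bilinear to the Lax form of the hierarchy, and on the Lax equations for $M$
and $\bar{M}$.

We need none of these results. The only facts taken for granted are that the
Schur functions form a basis and that they satisfy the Cauchy identity.
After two elementary observations on the Jacobi-Trudi determinant, the
relation (\ref{factorization}) is obtained in the single line
(\ref{one-line}) below. No bilinear equation, infinite determinant or initial
value problem occurs. The Lax equations, which are the input of the third
route, come out in a few more lines. Thus Okounkov's theorem and Takasaki's
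theorem are proved together.

The tools themselves are classical. The vertex operator is Bernstein's
\cite[I.5, Example 29]{Macdonald}. Carrell and Goulden \cite{CG09} used it to
treat the KP hierarchy within the theory of symmetric functions. Closest to
our method is the work of Carrell \cite{Carrell11}, who used it to
characterize the diagonal solutions of the Toda hierarchy and to show that
content-type series are among them. Our Lemma 2 is the symmetric function
form of the rule for conjugating a fermion mode by a diagonal operator, which
appears in \cite{OS00,Takasaki12}. The contribution of this paper is the
shortcut in Lemma 3, which leads from the Cauchy identity straight to a {\it
linear} relation between the two dressing operators.

The plan is as follows. Section 2 defines the tau function and writes it as
the image of the Cauchy kernel under a diagonal operator. Section 3
establishes the linear relation. Section 4 deduces the generalized string
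equations. Section 5, which is not needed for the proof, collects
by-products. The classical limit, studied in the last two sections of
\cite{Takasaki12}, is not treated here.

\section{Generating function of double Hurwitz numbers}

Throughout the paper $\beta$ and $Q \neq 0$ are complex numbers, and
$s\in\ZZ$ is the lattice coordinate. We work with formal power series in
$\bst = (t_1,t_2,\ldots)$ and $\bar{\bst} = (\bar{t}_1,\bar{t}_2,\ldots)$,
and give $t_k$ and $\bar{t}_k$ the weight $k$. We write
\[
  \xi(\bst,z) = \sum_{k=1}^\infty t_kz^k,\quad
  [z] = (z,z^2/2,z^3/3,\ldots).
\]

\subsection{Schur functions}

Define $h_m[\bst]$ by $\sum_{m\in\ZZ}h_m[\bst]z^m = e^{\xi(\bst,z)}$, so that
$h_m = 0$ for $m<0$. For any sequence $\alpha\in\ZZ^n$, put
\begin{equation}
  s_\alpha[\bst] = \det(h_{\alpha_i-i+j}[\bst])_{i,j=1}^n.
\label{JT}
\end{equation}
When $\alpha$ is a partition, possibly padded with zeros, this is the Schur
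function. Let $\calP$ be the set of all partitions. We use two standard facts
\cite[I.3 and I.4]{Macdonald}. First, the $s_\lambda[\bst]$ with
$\lambda\in\calP$ and $|\lambda| = d$ form a basis of the homogeneous
polynomials of weight $d$. Second, the Cauchy identity
\begin{equation}
  K := \sum_{\lambda\in\calP}s_\lambda[\bst]s_\lambda[-\bar{\bst}]
  = \exp\left(-\sum_{k=1}^\infty kt_k\bar{t}_k\right)
\label{Cauchy}
\end{equation}
holds.

\subsection{Tau function}

The tau function of double Hurwitz numbers \cite{Okounkov00}, normalized as
in \cite{Takasaki12}, is the series
\begin{equation}
  \tau(s) = \tau(s,\bst,\bar{\bst})
  = \sum_{\lambda\in\calP}g_s(\lambda)s_\lambda[\bst]s_\lambda[-\bar{\bst}],
\label{tau}
\end{equation}
where
\[
\begin{gathered}
  g_s(\lambda)
  = c_s\,e^{\beta\kappa_\lambda/2}(e^{\beta(s+1/2)}Q)^{|\lambda|},\\
  c_s = e^{\beta s(s+1)(2s+1)/12}Q^{s(s+1)/2},\quad
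  \kappa_\lambda = \sum_{i\ge 1}\lambda_i(\lambda_i-2i+1).
\end{gathered}
\]
We take (\ref{tau}) as the definition. The coefficients are built from the
function
\begin{equation}
  U(s) = \frac{c_s}{c_{s-1}} = e^{\beta s^2/2}Q^s.
\label{U}
\end{equation}
Indeed,
\[
  \frac{U(\lambda_i-i+s+1)}{U(-i+s+1)}
  = e^{\beta\lambda_i(\lambda_i-2i+1)/2}(e^{\beta(s+1/2)}Q)^{\lambda_i},
\]
and multiplying over $i$ gives
\begin{equation}
  g_s(\lambda) = c_{s-n}\prod_{i=1}^n U(\lambda_i-i+s+1)
\label{product}
\end{equation}
for every $n$ not less than the length of $\lambda$. We use the right hand
side of (\ref{product}) to define $g_s(\alpha)$ for all $\alpha\in\ZZ^n$.

Let $G_s$ be the linear operator on polynomials in $\bst$ such that
$G_ss_\lambda[\bst] = g_s(\lambda)s_\lambda[\bst]$ for $\lambda\in\calP$. It
preserves the weight and acts on series term by term, treating $\bar{\bst}$
as constants. Then (\ref{tau}) reads
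\begin{equation}
  \tau(s) = G_sK.
\label{tau=GK}
\end{equation}

\section{Action of vertex operators on tau function}

\subsection{Bernstein operators}

Define operators $V_m$ and $\bar{V}_m$, $m\in\ZZ$, by
\begin{equation}
\begin{aligned}
  \sum_{m\in\ZZ}z^mV_mf
  &= e^{\xi(\bst,z)}f(\bst-[z^{-1}],\bar{\bst}),\\
  \sum_{m\in\ZZ}z^m\bar{V}_mf
  &= e^{\xi(\bar{\bst},z^{-1})}f(\bst,\bar{\bst}-[z]).
\end{aligned}
\label{vertex}
\end{equation}
The operator $V_m$ acts only on $\bst$ and raises the weight by $m$, while
$\bar{V}_m$ acts only on $\bar{\bst}$ and lowers the weight by $m$. They can
therefore be applied to $K$ and $\tau(s)$ term by term. The next lemma is
Bernstein's formula. We include its proof for completeness.

\begin{lemma}
For a partition $\lambda = (\lambda_1,\ldots,\lambda_n)$ and $m\in\ZZ$,
\[
  V_ms_\lambda[\bst] = s_{(m,\lambda_1,\ldots,\lambda_n)}[\bst].
\]
\end{lemma}

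\begin{proof}
By (\ref{JT}), the sum $\sum_m z^ms_{(m,\lambda)}[\bst]$ is a determinant
with rows and columns labelled by $0,\ldots,n$. Its $(0,j)$ entry is
$z^{-j}e^{\xi(\bst,z)}$, and its $(i,j)$ entry for $i\ge 1$ is
$h_{\lambda_i-i+j}[\bst]$. For $j = n,\ldots,1$ in turn, subtract $z^{-1}$
times column $j-1$ from column $j$. The top row becomes
$(e^{\xi(\bst,z)},0,\ldots,0)$. Since
$e^{\xi(\bst-[z^{-1}],w)} = (1-w/z)e^{\xi(\bst,w)}$, we have
\[
  h_k[\bst] - z^{-1}h_{k-1}[\bst] = h_k[\bst-[z^{-1}]].
\]
Hence the determinant equals $e^{\xi(\bst,z)}s_\lambda[\bst-[z^{-1}]]$.
\end{proof}

\subsection{Intertwining relations}

\begin{lemma}
For all $s$ and $m$,
\[
  G_sV_m = U(s+m)V_mG_{s-1}.
\]
\end{lemma}

\begin{proof}
We first note that $G_ss_\alpha = g_s(\alpha)s_\alpha$ for every
$\alpha\in\ZZ^n$. Row $i$ of (\ref{JT}) depends only on $\alpha_i-i$. If two
of these numbers coincide, or if one is less than $-n$, then $s_\alpha = 0$.
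Otherwise sorting the rows gives $s_\alpha = \pm s_\mu$ for the partition
$\mu$ with $\{\mu_i-i\}_{i=1}^n = \{\alpha_i-i\}_{i=1}^n$, and
$g_s(\mu) = g_s(\alpha)$ by (\ref{product}).

Now take $\alpha = (m,\lambda)$. Splitting off the first factor of the
product in (\ref{product}) gives $g_s(\alpha) = U(s+m)g_{s-1}(\lambda)$. By
Lemma 1, the two operators thus agree on every $s_\lambda[\bst]$.
\end{proof}

\begin{lemma}
For all $s$ and $m$,
\[
  \bar{V}_m\tau(s) = U(s+m)V_m\tau(s-1).
\]
\end{lemma}

\begin{proof}
For $f = K$, the exponential form in (\ref{Cauchy}) shows that both lines of
(\ref{vertex}) are equal to $e^{\xi(\bst,z)+\xi(\bar{\bst},z^{-1})}K$. Hence
$\bar{V}_mK = V_mK$. The operators $G_s$ and $\bar{V}_m$ commute, because
they act on different variables. Therefore
\begin{equation}
  \bar{V}_mG_sK = G_s\bar{V}_mK = G_sV_mK = U(s+m)V_mG_{s-1}K,
\label{one-line}
\end{equation}
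which is the assertion by (\ref{tau=GK}).
\end{proof}

\section{Generalized string equations}

\subsection{Lax and Orlov-Schulman operators}

This subsection recalls the standard definitions
\cite[Section 2]{Takasaki18a} and specifies the ring in which they are read.
Let $\Lambda = e^{\rd_s}$ be the shift operator, so that
$\Lambda^ma(s) = a(s+m)\Lambda^m$. The dressing operators
\[
  W = 1 + \sum_{n=1}^\infty w_n\Lambda^{-n},\quad
  \bar{W} = \sum_{n=0}^\infty\bar{w}_n\Lambda^n
\]
of the tau function are defined by%
\footnote{The labelling of the lattice is that of
\cite[Section 2.4]{Takasaki18a}. It matches the fermionic conventions of
\cite{Takasaki12} and yields the constants stated there. The wave functions
displayed in \cite[Section 5.3]{Takasaki12} have $\tau(s),\tau(s+1)$ in place
of $\tau(s-1),\tau(s)$. With that labelling, $U(s+1)$ replaces $U(s)$ in the
proof below, and $e^\beta Q$ replaces $Q$ in the result.}
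\begin{equation}
  1 + \sum_{n=1}^\infty w_nz^{-n}
  = \frac{\tau(s-1,\bst-[z^{-1}],\bar{\bst})}{\tau(s-1,\bst,\bar{\bst})},
  \quad
  \sum_{n=0}^\infty\bar{w}_nz^n
  = \frac{\tau(s,\bst,\bar{\bst}-[z])}{\tau(s-1,\bst,\bar{\bst})}.
\label{dressing}
\end{equation}
The Lax and Orlov-Schulman operators are
\[
\begin{aligned}
  L &= W\Lambda W^{-1},&
  M &= W\left(s + \sum_{k=1}^\infty kt_k\Lambda^k\right)W^{-1},\\
  \bar{L} &= \bar{W}\Lambda\bar{W}^{-1},&
  \bar{M} &= \bar{W}\left(s - \sum_{k=1}^\infty k\bar{t}_k\Lambda^{-k}\right)
             \bar{W}^{-1}.
\end{aligned}
\]

Let $\calD$ be the ring of finite sums $\sum_m a_m(s)\Lambda^m$. Each term of
(\ref{tau}) has the same weight in $\bst$ as in $\bar{\bst}$. Consequently
$w_n$ and $\bar{w}_n$ contain only monomials of total weight at least $n$,
and $W,\bar{W}$ lie in the ring $\calD[[\bst,\bar{\bst}]]$. Their constant
terms are $1$ and $U(s)$, so they can be inverted there by geometric series.
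All products below are taken in this ring.

It is convenient to put
\[
  \Phi = We^{\xi(\bst,\Lambda)},\quad
  \bar{\Phi} = \bar{W}e^{\xi(\bar{\bst},\Lambda^{-1})}.
\]
Since $[\Lambda^k,s] = k\Lambda^k$, the definitions become
\begin{equation}
  L = \Phi\Lambda\Phi^{-1},\quad M = \Phi s\Phi^{-1},\quad
  \bar{L} = \bar{\Phi}\Lambda\bar{\Phi}^{-1},\quad
  \bar{M} = \bar{\Phi}s\bar{\Phi}^{-1}.
\label{conjugation}
\end{equation}
The coefficient of a given monomial in $M^j = \Phi s^j\Phi^{-1}$ is a finite
sum of terms $a(s)(s+p)^j\Lambda^q$, with $a,p,q$ independent of $j$. Thus,
for $\gamma\in\CC$, the exponential series of $\gamma M$ converges
coefficientwise. The same holds for $\bar{M}$, and
\begin{equation}
  e^{\gamma M} = \Phi e^{\gamma s}\Phi^{-1},\quad
  e^{\gamma\bar{M}} = \bar{\Phi}e^{\gamma s}\bar{\Phi}^{-1}.
\label{exponential}
\end{equation}

\subsection{Derivation of the equations}

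\begin{theorem}[Takasaki \cite{Takasaki12}]
For the tau function (\ref{tau}) and every $k\ge 1$,
\begin{equation}
  L^k = Q^ke^{-\beta k^2/2}\bar{L}^ke^{\beta k\bar{M}},\quad
  \bar{L}^{-k} = Q^ke^{\beta k^2/2}L^{-k}e^{\beta kM}.
\label{string}
\end{equation}
The equations with $k = 1$ imply all the others.
\end{theorem}

\begin{proof}
Comparing (\ref{dressing}) with (\ref{vertex}), we see that
\[
  \Phi = \sum_{m\in\ZZ}\frac{V_m\tau(s-1)}{\tau(s-1)}\Lambda^m,\quad
  \bar{\Phi} = \sum_{m\in\ZZ}\frac{\bar{V}_m\tau(s)}{\tau(s-1)}\Lambda^m.
\]
Since $U(s+m)\Lambda^m = \Lambda^mU(s)$, Lemma 3 says precisely that
\begin{equation}
  \bar{\Phi} = \Phi\,U(s).
\label{key}
\end{equation}
Hence
\[
\begin{aligned}
  L^k &= \bar{\Phi}\,U(s)^{-1}\Lambda^kU(s)\,\bar{\Phi}^{-1}
       = \bar{\Phi}\,\Lambda^k\frac{U(s)}{U(s-k)}\,\bar{\Phi}^{-1},\\
  \bar{L}^{-k} &= \Phi\,U(s)\Lambda^{-k}U(s)^{-1}\,\Phi^{-1}
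       = \Phi\,\Lambda^{-k}\frac{U(s+k)}{U(s)}\,\Phi^{-1}.
\end{aligned}
\]
By (\ref{U}), the two ratios are $Q^ke^{-\beta k^2/2}e^{\beta ks}$ and
$Q^ke^{\beta k^2/2}e^{\beta ks}$. In view of (\ref{conjugation}) and
(\ref{exponential}), this proves (\ref{string}).

For the last assertion, conjugate the identities
\[
  (\Lambda^{\pm 1}e^{\beta s})^k
  = e^{\mp\beta k(k-1)/2}\Lambda^{\pm k}e^{\beta ks}
\]
by $\bar{\Phi}$ for the upper sign and by $\Phi$ for the lower sign. The
results, which do not depend on (\ref{key}), turn the $k$-th powers of the
equations with $k = 1$ into (\ref{string}).
\end{proof}

\section{By-products of the proof}

\subsection{Lax equations}

The relation (\ref{key}) is (\ref{factorization}) rearranged. So far we have
not used the fact that (\ref{tau}) solves the Toda hierarchy. It now follows
by the usual splitting argument \cite{UT84,Takasaki18a}. Let
$B_k = (L^k)_{\ge 0}$ and $\bar{B}_k = (\bar{L}^{-k})_{<0}$, where the
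subscripts select the non-negative and the negative powers of $\Lambda$.

\begin{theorem}[Okounkov \cite{Okounkov00}, in Lax form]
Each of the operators $X = L,\bar{L},M,\bar{M}$ satisfies
\[
  \frac{\rd X}{\rd t_k} = [B_k,X],\quad
  \frac{\rd X}{\rd\bar{t}_k} = [\bar{B}_k,X],\quad k = 1,2,\ldots.
\]
\end{theorem}

\begin{proof}
By (\ref{key}), $(\rd\Phi)\Phi^{-1} = (\rd\bar{\Phi})\bar{\Phi}^{-1}$ for the
derivative $\rd$ with respect to any time variable. For $t_k$ and $\bar{t}_k$
this reads
\[
  \frac{\rd W}{\rd t_k}W^{-1} + L^k
  = \frac{\rd\bar{W}}{\rd t_k}\bar{W}^{-1},\quad
  \frac{\rd W}{\rd\bar{t}_k}W^{-1}
  = \frac{\rd\bar{W}}{\rd\bar{t}_k}\bar{W}^{-1} + \bar{L}^{-k}.
\]
Only negative powers of $\Lambda$ occur in $(\rd W)W^{-1}$, and only
non-negative ones in $(\rd\bar{W})\bar{W}^{-1}$. The common values are
therefore $B_k$ and $\bar{B}_k$, respectively. Thus $\Phi$ and $\bar{\Phi}$
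both solve $\rd Y/\rd t_k = B_kY$ and $\rd Y/\rd\bar{t}_k = \bar{B}_kY$. It
remains to differentiate (\ref{conjugation}).
\end{proof}

\subsection{Hypergeometric and logarithmic versions}

The proof of (\ref{key}) used the coefficients $g_s(\lambda)$ only through
(\ref{product}). It therefore applies to any nowhere vanishing function $U$
on $\ZZ$, with $c_s \neq 0$ chosen so that $c_s = U(s)c_{s-1}$. The resulting
series are the hypergeometric tau functions of Orlov and Scherbin
\cite{OS00}. Put $r(s) = U(s)/U(s-1)$ and $r(M) = \Phi r(s)\Phi^{-1}$. Then
(\ref{key}) and (\ref{conjugation}) give
\[
  M = \bar{M},\quad L = \bar{L}\,r(M).
\]
In particular, the two Orlov-Schulman operators in Theorem 1 coincide.

Finally, return to (\ref{U}) and fix a value of $\log Q$. All coefficients
are then entire functions of $s$, and the argument holds for complex $s$
without change. Define
\[
  \log L = W\rd_sW^{-1} = \Phi\rd_s\Phi^{-1},\quad
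  \log\bar{L} = \bar{W}\rd_s\bar{W}^{-1} = \bar{\Phi}\rd_s\bar{\Phi}^{-1}.
\]
From (\ref{key}) and $U^{-1}\rd_sU = \rd_s + \beta s + \log Q$ we obtain
\[
  \log L = \log\bar{L} + \beta\bar{M} + \log Q.
\]
This is the logarithmic string equation of \cite{Takasaki18b}, where the
normalization of the tau function amounts to replacing $Q$ by
$e^{-\beta/2}Q$.

\end{document}
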